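# No unbroken PT phase for coupled cubic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Weir conjectured that four PT-symmetric cubic oscillators in dimensions two and three have real spectrum below a positive critical coupling. We disprove the conjecture for all four. For a set of couplings $g$ of positive lower density at $0$, there are eigenvalues with imaginary part at least $cr^{-2}$, where $r$ is the scale of the coupling. This follows from a criterion valid for smooth potentials in every dimension: a stable classical motion in the real potential $V+W$ on which $W$ has positive mean forces non-real eigenvalues for the potentials $V+i\varepsilon W$. We also prove that a generic cubic oscillator in dimension $n\ge2$ has no unbroken phase.

## 1. Introduction

A basic question about a PT-symmetric Schrödinger operator is how large its imaginary part can be before the spectrum leaves the real axis. The standard examples are

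$$H_g=\tfrac12\Big(-\Delta+\sum_{j=1}^n\omega_j^2x_j^2\Big)+igW(x),\qquad W\text{ a real cubic form}.$$

We say that $H_g$ has an *unbroken phase* if, for some $g_c>0$, its spectrum is real for all $0<g<g_c$. For $n=1$ the spectrum is real for every $g$, by Shin's extension [18] of the theorem of Dorey, Dunning and Tateo [9].

Bender and Weir [4] asked whether an unbroken phase survives in higher dimensions. From extensive numerics they conjectured that it does in models (a)–(d) below. Model (e) is the complex Hénon–Heiles Hamiltonian of [3].

| Model | $(\omega_j^2)$ | $W$ | conjectured $g_c$ |
|---|---|---|---|
| (a) | $(1,1)$ | $x_1^2x_2$ | $0.1$ |
| (b) | $(1,2)$ | $x_1^2x_2$ | $0.04$ |
| (c) | $(1,1,1)$ | $x_1x_2x_3$ | $0.1$ |
| (d) | $(1,2,3)$ | $x_1x_2x_3$ | $0.05$ |
| (e) | $(1,1)$ | $x_1^2x_2-\frac13x_2^3$ | |

Wang's numerics [23] had suggested the opposite for (a) and (e). The later study [1] was inconclusive.

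### Previous rigorous results in dimension $n\ge2$

- Caliceti, Graffi and Sjöstrand [6] prove reality for small bounded perturbations under a uniform gap condition. They obtain non-real eigenvalues when the perturbation couples degenerate states at first order.
- Caliceti, Cannata and Graffi [5] show that each *fixed* eigenvalue of a non-resonant model such as (b) is real for small $g$.
- Benbernou, Boussekkine, Mecherout, Ramond and Sjöstrand [2], following the one-dimensional work [13], find the threshold at which an isolated double-well doublet becomes non-real.
- Hitrik, Sjöstrand and Vũ Ngọc [11] describe eigenvalues attached to Diophantine tori, for analytic operators in dimension two under a global dynamical hypothesis.
- Sjöstrand [19] obtains many non-real eigenvalues after a small random perturbation. He asks for criteria for reality when the coefficients are analytic.

These results do not decide the conjecture. In (a)–(e) there is a single well, and $W$ has mean zero on every unperturbed trajectory.

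### New results

**Theorem 1.** *Let $H_g$ be one of (a)–(e), or let $n=2$ and $W=x_1^2x_2$ with arbitrary frequencies. There is $c>0$ such that, for all small $r>0$, the set of $g\in(0,r)$ for which $H_g$ has an eigenvalue $E$ with*

$$c\,r^{-2}\le|\operatorname{Im}E|\le|E|\le c^{-1}r^{-2}$$

*has measure at least $cr$. In particular, none of these operators has an unbroken phase.*

For the general results, let $V,W\in C^\infty(\mathbb R^n;\mathbb R)$, with $V\ge0$ and $V(x)\to\infty$ as $|x|\to\infty$. Put

$$A=-\tfrac{h^2}2\Delta+V,\qquad p=\tfrac12|\xi|^2+V+W .$$

Note that $W$ enters $p$ with a *real* coefficient. A *stable motion* of $p$ is an invariant set $\Gamma$ of one of two kinds.

- **(T)** An embedded Lagrangian torus on which the flow is smoothly conjugate to a linear flow with Diophantine frequency vector.
- **(O)** A closed orbit with $\dot x\ne0$, projecting to a simple closed curve, whose linearized Poincaré map has eigenvalues $e^{\pm2\pi i\rho_j}$ with $1,\rho_1,\dots,\rho_{n-1}$ rationally independent.

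Let $\langle W\rangle_\Gamma$ be the mean of $W$ for the unique invariant probability measure on $\Gamma$.

**Theorem 2.** *Suppose that $p$ has a stable motion $\Gamma$ with $\langle W\rangle_\Gamma>0$. Then there are $c>0$ and a sequence $h_m\to0$, with $h_{m+1}/h_m\to1$, such that the following holds for $h=h_m$. The set of $\varepsilon\in(0,1/c)$ for which $A+i\varepsilon W$ has an eigenvalue $z$ with $c\le|\operatorname{Im}z|\le|z|\le1/c$ has measure at least $c$. In case (T) this holds for all small $h$.*

No analyticity, symmetry, spectral gap or global dynamical condition is assumed. The theorem rests on an inequality. For $\mu>0$ let

$$\alpha_\mu(\varepsilon)=\max\{|\arg z|:\ z\in\operatorname{spec}(A+i\varepsilon W),\ \mu/16\le|z|\le16\mu\},$$

with $\max\emptyset=0$. Put

$$\Theta(\mu)=\int_0^\infty\alpha_\mu(\varepsilon)\,\frac{2\varepsilon\,d\varepsilon}{1+\varepsilon^4}.$$

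Let $N(\lambda)$ be the number of eigenvalues of $A$ in $[0,\lambda]$.

**Theorem 3.** *There is an absolute constant $C$ with the following property. If $0<a\le\frac14$ and $\Theta(\mu)\le a/8$, then every $u\in C_c^\infty$ with $\|u\|=1$ satisfies*

$$\langle Wu,u\rangle\le a\mu+Ca^{-2}\big(1+N(C\mu/a)\big)\,\|(A+W-\mu)u\|. \tag{1}$$

In [2], symmetry breaking is caused by an accurate quasimode, localized in one well, in which $W$ has non-zero mean. Theorem 3 shows that such a mechanism needs neither wells nor isolated levels. It also suffices for the quasimode to exist at some *real* value of the coupling.

Finally, the absence of an unbroken phase is typical.

**Theorem 4.** *For every $n\ge2$, the pairs $(\omega,W)$ for which $H_g$ has an unbroken phase form a meagre subset of $(0,\infty)^n\times\{\text{real cubic forms}\}$.*

We do not decide whether (a)–(e) have non-real eigenvalues for *every* small $g\neq0$.

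## 2. The operators

Inner products are linear in the first variable. The operator $A$ is strictly positive and has compact resolvent. For $\zeta\notin\mathbb R$, define $H(\zeta)=A+\zeta W$ on its maximal domain in $L^2$.

**Lemma 5.** *The space $C_c^\infty$ is a core for $H(\zeta)$. The inverse $H(\zeta)^{-1}$ exists, is compact, and is holomorphic in $\zeta$. With $\tau=\arg\zeta$, all $u$ in the domain satisfy*

$$\operatorname{Im}\big(e^{-i\tau}\langle H(\zeta)u,u\rangle\big)=-\sin\tau\,\|A^{1/2}u\|^2. \tag{2}$$

*Proof.* Identity (2) is clear on $C_c^\infty$. It extends to the closure $H_{\min}$ of the restriction to $C_c^\infty$, which therefore has closed range.

Suppose $v\in L^2$ and $H(\zeta)v=0$. Then $v$ is smooth. Multiply the equation by $\zeta^{-1}\chi^2\bar v$, with $\chi$ a real cutoff, integrate, and take imaginary parts. This gives

$$\tfrac{h^2}2\|\chi\nabla v\|^2+\int V\chi^2|v|^2\le C_\zeta h^2\|\chi\nabla v\|\,\|v\nabla\chi\|.$$

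Taking $\chi=\chi_0(x/R)$ and $R\to\infty$ gives $v=0$. Applied to $\bar\zeta$, this shows that $H_{\min}$ has dense range, so it is onto. Since $H(\zeta)$ is injective, $H(\zeta)=H_{\min}$. The inverse is compact by (2).

The operator $T=A^{-1/2}WA^{-1/2}$ is symmetric on the dense space $A^{1/2}C_c^\infty$. For every non-real $\zeta$, the range of $1+\zeta T$ is dense. So $T$ is essentially self-adjoint, and $H(\zeta)^{-1}=A^{-1/2}(1+\zeta\overline T)^{-1}A^{-1/2}$ is holomorphic. ∎

For $0<\tau<\pi$, identity (2) shows that all eigenvalues satisfy $\tau-\pi<\arg E<\tau$. It also gives

$$\|(H(\zeta)-z)^{-1}\|\le\frac1{\operatorname{Im}(e^{-i\tau}z)}\qquad\text{when }\operatorname{Im}(e^{-i\tau}z)>0. \tag{3}$$

## 3. Proof of Theorem 3

We apply the maximum principle twice in the coupling constant, first to the eigenvalues and then to the resolvent. The second application is inspired by the semiclassical maximum principle of Tang and Zworski [20].

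Dividing $A$ and $W$ by $\mu$, we may assume $\mu=1$. Write $\zeta=e^s$ and $s=\sigma+i\tau$. Constants $C$ are absolute.

### Step 1. A region without spectrum

For $E\notin(-\infty,0]$ write $\log E=\ell+i\vartheta$, and set

$$\phi(E)=\vartheta+\frac{\vartheta^2-\ell^2}\pi=\operatorname{Re}f(E),\qquad f(E)=-i\log E-\frac{(\log E)^2}\pi .$$

For $0<\tau<\pi$ define

$$m(s)=\max\Big(0,\ \sup_{E\in\operatorname{spec}H(e^s)}\phi(E)\Big).$$

This function is continuous and subharmonic. Indeed, $\phi(E)>0$ implies $|E|<e^5$. Locally in $s$, choose a circle of larger radius that avoids the spectrum. The eigenvalues inside it are those of a holomorphic matrix $M(s)$. Then $m(s)$ is $\log^+$ of the spectral radius of $\exp f(M(s))$. The logarithm of the spectral radius of a holomorphic matrix function is subharmonic, by Vesentini's theorem [21].

Now let $\tau\le\pi/2$. We have $\phi\le0$ when $-\pi<\vartheta\le0$. Hence an eigenvalue with $\phi(E)>0$ satisfies

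$$0<\vartheta<\tau,\qquad\phi(E)\le\tfrac32\vartheta,\qquad|\ell|<\tfrac{\sqrt3}2\pi<\log16 .$$

It follows that $0\le m(s)\le\frac32\tau$ and $m(t+i\pi/2)\le\frac32\alpha_1(e^t)$. Thus $m$ is bounded on the strip $0<\tau<\pi/2$ and vanishes on its lower edge. It is majorized by its Poisson integral:

$$m(s)\le\frac3{2\pi}\int_{\mathbb R}\frac{\sin2\tau\ \alpha_1(e^t)}{\cosh2(t-\sigma)+\cos2\tau}\,dt .$$

Let $D_+=\{|s|\le\frac1{100},\ \tau>0\}$. Since $\Theta(1)=\int\alpha_1(e^t)\,dt/\cosh2t$ and $3e^{0.02}<\pi$, we obtain $m(s)\le\Theta(1)\tau\le a\tau/8$ on $D_+$.

In the rest of this section write $z=1+x+iy$ with $x,y$ real. If $|x|\le0.1$ and $0\le y\le0.1$, then

$$\phi(z)\ge0.9y-0.4(x^2+y^2)\ge\tfrac12(y-x^2).$$

Therefore, for $s\in D_+$, the operator $H(e^s)$ has no spectrum in

$$\mathcal R_\tau=\{z:\ |x|\le0.1,\ \ x^2+a\tau/4<y\le0.1\}.$$

### Step 2. A resolvent bound on the arc

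Fix $0<\eta\le\frac1{100}$ and put

$$z(s)=1+a(s+is^2)+i\eta .$$

Its coordinates are $x=a\sigma(1-2\tau)$ and $y=a(\tau-\tau^2+\sigma^2)+\eta$. Since $a\le\frac14$, on $D_+$ we have $|x|<0.003$, $y<0.013$, and

$$y\ge2x^2+a\tau/4+a|s|^2/2+\eta. \tag{4}$$

So $z(s)\in\mathcal R_\tau$, and $R(s)=(H(e^s)-z(s))^{-1}$ is holomorphic near $D_+$. We claim that, uniformly in $\eta$,

$$\log(1+\|R(s)\|)\le\Lambda_0:=Ca^{-2}\big(1+N(C/a)\big)\qquad\text{for }s\in D_+,\ |s|=\tfrac1{100}. \tag{5}$$

Fix such an $s$, and put $H=H(e^s)$ and $d=a/20000$. We use the inequality $\operatorname{Im}(e^{-i\tau}z)\ge\operatorname{Im}z-2\tau$, valid for $|z|\le2$. If $\tau\le d/4$, then (3) and (4) give $\|R(s)\|\le2/d$, as required.

Suppose $\tau>d/4$. Let $D$ be the open disc with centre $z_*=1+x+i/20$ and radius $\frac1{20}-y+d\le\frac1{20}$. It contains $z(s)$, at distance $d$ from its boundary. A point of $D$ with real part $1+x+x'$ has imaginary part greater than

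$$y-d+10x'^2\ge(x+x')^2+a\tau/4,$$

by (4). Hence $D\subset\mathcal R_\tau$. Also, (3) gives $\|(H-z_*)^{-1}\|\le34$.

Put $\lambda=3/\sin\tau\le C/a$, $\Pi=1_{[0,\lambda]}(A)$ and $N=N(\lambda)$. Since $A+\lambda\Pi\ge\lambda$, identity (2) gives $\|(H+\lambda\Pi-z)^{-1}\|\le1$ for $|z|\le2$. Write

$$H-z=(1-F(z))(H+\lambda\Pi-z),\qquad F(z)=\lambda\Pi(H+\lambda\Pi-z)^{-1}.$$

The operator $F(z)$ has rank at most $N$ and norm at most $\lambda$. Consequently

$$v(z)=N\log(1+\lambda)-\log|\det(1-F(z))|$$

is a nonnegative harmonic function on $D$.

Because $(1-F(z_*))^{-1}=1+\lambda\Pi(H-z_*)^{-1}$, we have $v(z_*)\le2N\log(1+34\lambda)$. Harnack's inequality gives $v(z(s))\le Cd^{-1}v(z_*)\le Ca^{-2}N$. Finally, the inequality

$$\|(1-F)^{-1}\|\le\det(1+|F|)/|\det(1-F)|$$

[10, Theorem V.5.1] gives $\|R(s)\|\le e^{v(z(s))}$. This proves (5).

### Step 3. The Cayley transform

Let $S(s)=1+2i\eta R(s)$. For $\tau\le\eta/4$ put $\eta'=\eta-2\tau$ and $Y=e^{-i\tau}(H(e^s)-z(s))$. By (2) and (4), $\operatorname{Im}\langle Yu,u\rangle\le-\eta'\|u\|^2$. Hence

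$$\|Y^{-1}\|\le1/\eta',\qquad\|1+2i\eta'Y^{-1}\|\le1 .$$

It follows that $\|S(s)\|\le1+C\tau/\eta$.

The subharmonic function $\log\|S(s)\|$ is therefore bounded above on $D_+$. Its upper limit on the diameter is at most $0$, and on the arc it is at most $\Lambda_0$. The harmonic measure of the arc seen from $i\tau$ is at most $C\tau$. Thus, with $\Lambda=C\Lambda_0$ independent of $\eta$,

$$\|S(i\tau)\|\le e^{\Lambda\tau}. \tag{6}$$

### Step 4. Differentiation at the boundary

Let $X=H(e^{i\tau})-z(i\tau)$, so that $S(i\tau)Xu=(X+2i\eta)u$. By (6),

$$4\eta\big(\sin\tau\,\langle Wu,u\rangle-a(\tau-\tau^2)\big)=\|(X+2i\eta)u\|^2-\|Xu\|^2\le(e^{2\Lambda\tau}-1)\|Xu\|^2 .$$

Divide by $\tau$ and let $\tau\to0$. With $\rho=\|(A+W-1)u\|$ we obtain

$$2\eta\big(\langle Wu,u\rangle-a\big)\le\Lambda(\rho^2+\eta^2).$$

If $\rho\le\frac1{100}$, take $\eta=\rho$ (or $\eta\to0$ if $\rho=0$) to get (1). Otherwise $A\ge0$ gives $\langle Wu,u\rangle\le1+\rho\le101\rho$. ∎

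## 4. Proof of Theorem 2

We use the classical construction of quasimodes.

**Quasimode theorem.** *Let $\Gamma\subset p^{-1}(\mu_0)$ be a stable motion and let $M\in\mathbb N$. There are $\mu_h\to\mu_0$ and normalized $u_h\in C_c^\infty$, supported in a fixed compact set and microlocalized on $\Gamma$, such that*

$$\|(A+W-\mu_h)u_h\|=O(h^M).$$

*In case (T) this holds for all small $h$. In case (O) it holds along a sequence $h_m\sim(2\pi m)^{-1}\oint_\Gamma\xi\,dx$.*

Case (O) is Ralston's theorem [16]; see also [15]. Case (T) goes back to Colin de Verdière [8]. We recall the argument for a single torus, as in [11, §§2–3].

Choose symplectic coordinates $(\varphi,I)$ near $\Gamma$ in which $p=\mu_0+\Omega\cdot I+O(|I|^2)$. A microlocally unitary Fourier integral operator transfers $A+W$ to functions $e^{ik\cdot\varphi}f(\varphi)$. Here $f$ is periodic, and $k=k(h)\in[0,1)^n$ is fixed by the actions and Maslov indices.

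On $f$ the operator has an expansion $\mu_0+hL_1+h^2L_2+\cdots$. The $L_j$ are differential operators, polynomial in $k$, and $L_1=\Omega\cdot(D_\varphi+k)+q(\varphi)$. By the Diophantine condition, $\Omega\cdot D_\varphi$ is invertible on smooth functions of mean zero. Conjugation by a non-vanishing function therefore makes $q$ constant. Starting from $f_0=1$, one then solves for $f\sim\sum h^jf_j$ and $\mu_h$ order by order, uniformly in $k$.

*Proof of Theorem 2.* Take $M=n+1$. Replacing $\mu_h$ by $\langle(A+W)u_h,u_h\rangle$, we may assume it is real. Every semiclassical measure of $u_h$ is an invariant probability measure on $\Gamma$. Hence $\langle Wu_h,u_h\rangle\to w:=\langle W\rangle_\Gamma$. Also $\mu_0\ge w>0$, because $V\ge0$.

Put $a=w/(4\mu_0)$. By Weyl's law, $N(C\mu_h/a)=O(h^{-n})$. The right side of (1) thus tends to $w/4$, while the left side tends to $w$. Theorem 3 implies that $\Theta(\mu_h)>a/8$ for small $h$.

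We have $0\le\alpha_{\mu_h}\le\pi/2$, and the weight defining $\Theta$ is bounded and integrable. So for some $c'>0$ depending only on $a$, the set $\{\varepsilon<1/c':\alpha_{\mu_h}(\varepsilon)\ge c'\}$ has measure at least $c'$. The corresponding eigenvalues satisfy $\mu_h/16\le|z|\le16\mu_h$, which proves the theorem. ∎

## 5. Proof of Theorem 1

Let $V=\frac12\sum\omega_j^2x_j^2$ and let $W$ be a cubic form. The dilation $x\mapsto\sqrt h\,x$ makes $A+i\varepsilon W$ unitarily equivalent to $hH_{\varepsilon\sqrt h}$.

Suppose Theorem 2 applies. For any small $r$ we can choose $h=h_m$ with $cr/2\le\sqrt h\le cr$. This gives the conclusion of Theorem 1, with a smaller constant. It therefore remains to find, in each model, a stable motion of $p$ with $\langle W\rangle_\Gamma>0$.

### 5.1. Tori near an invariant axis

Write the coordinates as $(x,y)\in\mathbb R^{n-1}\times\mathbb R$. Suppose

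$$V=\tfrac12(x\cdot Bx+\omega^2y^2),\qquad W=\tfrac12\,y\;x\cdot Sx,$$

with $B,S$ real symmetric. The axis $x=0$ carries the orbits $y=2\kappa\cos\omega t$. Their transverse variational equation is

$$\ddot x+(B+2\kappa\cos(\omega t)S)x=0. \tag{7}$$

Suppose that, for $\kappa$ in an open interval of $(0,\infty)$, the multipliers of (7) are simple and lie on the unit circle. Then there are Floquet solutions $e^{i\nu_jt}f_j(\omega t)$, $1\le j<n$, with $f_j$ $2\pi$-periodic. We normalize them by $\operatorname{Im}(\bar x\cdot\dot x)=1$ and choose $\nu_j,f_j$ analytic in $\kappa$.

**Lemma 6.** *Suppose the functions $1,\nu_1,\dots,\nu_{n-1}$ of $\kappa$ are linearly independent, and $\nu_1'(\kappa_0)>0$ for some $\kappa_0$. Then $p$ has a torus of type (T) with $\langle W\rangle_\Gamma>0$.*

We use Rüssmann's theorem ([17]; see also [7, §2.1]):

> Let $K_0$ be real analytic near a closed ball $G\subset\mathbb R^m$, and suppose $\nabla K_0(G)$ lies in no linear hyperplane. Let $R$ be real analytic and sufficiently small on a fixed complex neighbourhood of $\mathbb T^m\times G$. Then $K_0+R$ has an invariant Lagrangian torus in $\mathbb T^m\times G$. It is given by an analytic embedding $\phi\mapsto(\phi+u(\phi),v(\phi))$, with $u,v$ periodic, and the flow on it is $\dot\phi=\Omega$ with $\Omega$ Diophantine.

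*Proof of Lemma 6.* Use action-angle variables $(J,\theta)$ for the $y$-oscillator, so that $y=\sqrt{2J/\omega}\cos\theta$. Substitute $J\to2\omega\kappa^2+\delta^2J$ and $(x,\xi)\to\delta(x,\xi)$. Subtract a constant from $p$, and divide both $p$ and the symplectic form by $\delta^2$. The Hamiltonian becomes

$$K_0+O(\delta^2),\qquad K_0=\omega J+\tfrac12(|\xi|^2+x\cdot Bx)+w,\qquad w=\kappa\cos\theta\ x\cdot Sx .$$

Moreover $W=\delta^2(w+O(\delta^2))$. The remainders are analytic in all variables, including $\kappa$.

The symplectic Floquet transformation, in which $x=\sum_j\sqrt{2I_j}\operatorname{Re}(e^{i\varphi_j}f_j(\theta))$, gives

$$K_0=\omega I_0+\sum_{j\ge1}\nu_j(\kappa)I_j .$$

Differentiate the equation $[-(\nu_j+\omega D_\theta)^2+B+2\kappa\cos\theta\,S]f_j=0$ in $\kappa$ and pair it with $f_j$. By our normalization, $\nu_j'$ equals the mean of $\cos\theta\,\bar f_j\cdot Sf_j$. So the mean of $w$ over all angles is

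$$\bar w=\kappa\sum_{j\ge1}\nu_j'(\kappa)I_j .$$

Choose a small closed ball $G$ in $(\kappa,I)$-space on which $\bar w>0$ and $I_j>0$ for all $j\ge1$.

The Fourier modes of $w-\bar w$ have frequencies $m\omega$ with $m\ne0$, $m\omega\pm2\nu_j$, or $m\omega\pm\nu_j\pm\nu_k$ with $j\ne k$. These are bounded away from zero, because the multipliers are simple. Hence $w-\bar w=\{K_0,F\}$ for an analytic $F$. For any invariant probability measure of the perturbed flow supported over $G$, the mean of $w-\bar w$ is then $O(\delta^2)$. So the mean of $W$ is positive for small $\delta$.

To find a torus, regard $\kappa$ as an extra action, conjugate to an angle $\psi$ on which nothing depends. Then

$$\nabla K_0=\Big(\sum\nu_j'I_j,\ \omega,\ \nu_1,\dots,\nu_{n-1}\Big).$$

By hypothesis these components are linearly independent on $G$. Rüssmann's theorem gives an invariant $(n+1)$-torus for small $\delta$.

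The conserved quantity $\kappa$ is constant on this torus. As the torus is Lagrangian, $\partial_\psi$ is tangent to it. This vector field commutes with the flow, so it is constant in the coordinates $\phi$. Since $u$ is periodic, it is the corresponding coordinate field. Dropping $\psi$ therefore gives an invariant Lagrangian $n$-torus with Diophantine frequencies. ∎

**The potential $x_1^2x_2$, including (a) and (b).** Take $y=x_2$, so $\omega=\omega_2$. Equation (7) is Mathieu's equation

$$\ddot x+(\omega_1^2+4\kappa\cos\omega t)x=0 .$$

Let $\nu(\kappa)$ be its rotation number, that is, $\pi$ times the density of zeros of a real solution. It is continuous in $\kappa$. Where $\nu\notin\frac\omega2\mathbb Z$, the multipliers $e^{\pm2\pi i\nu/\omega}$ are simple and $\nu$ is analytic [12]. There we may take $\nu_1=\nu$, because a solution with $\operatorname{Im}(\bar x\dot x)=1$ has increasing argument.

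On a third of each period the coefficient exceeds $2\kappa$. By Sturm comparison, $\nu\to\infty$ as $\kappa\to\infty$. So $\nu$ crosses some interval $(m\omega/2,(m+1)\omega/2)$ upwards, and $\nu'>0$ somewhere during this crossing. Lemma 6 applies.

**Model (d).** Take $y=x_2$. Then $\omega=\sqrt2$, $B=\operatorname{diag}(1,3)$ and $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. At $\kappa=0$ the exponents are $1$ and $\sqrt3$, and the multipliers are simple. They stay simple and unimodular for small $\kappa$.

For a solution with frequencies $\nu+m\sqrt2$, equation (7) reads

$$d_mc_m+\kappa(c_{m-1}+c_{m+1})=0,\qquad d_m=b_m-(\nu+m\sqrt2)^2 .$$

Here $b_m$ alternates between $1$ and $3$, with $b_0=\nu(0)^2$. Eliminating the $c_m$ with $m\neq0$ gives

$$d_0=\kappa^2\sum_\pm\frac1{d_{\pm1}}+\kappa^4\sum_\pm\frac1{d_{\pm1}^2d_{\pm2}}+O(\kappa^6).$$

At $\nu=1$ we have $d_{\pm1}=\mp2\sqrt2$ and $d_{\pm2}=-8\mp4\sqrt2$. The two sums are $0$ and $-\frac1{16}$. At $\nu=\sqrt3$ we have $d_{\pm1}=-4\mp2\sqrt6$, and the first sum is $1$. Therefore

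$$\nu_1=1+\frac{\kappa^4}{32}+O(\kappa^6),\qquad\nu_2=\sqrt3-\frac{\kappa^2}{2\sqrt3}+O(\kappa^4).$$

Lemma 6 applies for small $\kappa>0$.

### 5.2. Nearly circular orbits: models (c) and (e)

Here all $\omega_j=1$. After scaling phase space by $\delta$, the Hamiltonian is $|z|^2+\delta W$, where $z=(x+i\xi)/\sqrt2$.

Write $\nabla W(x)=Q(x,x)$ with $Q$ symmetric and bilinear. The unperturbed orbits are $X_0=\sqrt2\operatorname{Re}(ze^{-it})$. The equation $\ddot X_1+X_1=-\nabla W(X_0)$ has the solution

$$X_1=-Q(z,\bar z)+\tfrac13\operatorname{Re}\big(Q(z,z)e^{-2it}\big).$$

Two steps of Birkhoff normalization replace $X_0$ by $X_0+\delta X_1+O(\delta^2)$. They transform the Hamiltonian into $|z|^2+\delta^2K+O(\delta^3)$, where

$$K=\frac1{4\pi}\int_0^{2\pi}\nabla W(X_0)\cdot X_1\,dt=\tfrac1{12}|Q(z,z)|^2-\tfrac12|Q(z,\bar z)|^2 .$$

On $|z|=1$, the function $K$ descends to $\mathbb{CP}^{n-1}$. Let $\Xi$ be its Hamilton field there. Suppose $K$ has a critical point $z_*$ with $K(z_*)>0$. Suppose also that $d\Xi(z_*)$ has eigenvalues $\pm i\beta_j$, with the $\beta_j$ rationally independent.

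We argue as in the averaging theorem [14]. The return map at energy $1$ is $\mathrm{id}+2\pi\delta^2\Xi+O(\delta^3)$, and is analytic in $\delta$. The implicit function theorem gives a fixed point $z_*+O(\delta)$, and hence a closed orbit of period $2\pi+O(\delta^2)$.

Its multipliers are $1\pm2\pi i\delta^2\beta_j+O(\delta^3)$. They are analytic in $\delta$, and they are unimodular by the symplectic symmetry $\lambda\mapsto1/\bar\lambda$. So $\rho_j=\delta^2\beta_j+O(\delta^3)$. Each nontrivial rational relation among $1,\rho_1,\dots,\rho_{n-1}$ thus holds for at most countably many $\delta$. We choose a small $\delta>0$ avoiding all of them.

Since $W(X_0)$ has mean zero for every $z$, the mean of $W$ on this orbit is $2\delta K(z_*)+O(\delta^2)>0$.

We take $z_*=(1,i)/\sqrt2$ in (e) and $z_*=(1,i,0)/\sqrt2$ in (c). Then $X_0$ is a circle, so the orbit above is of type (O) once the conditions on $K$ are checked. Use the local coordinates

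$$z_1=\sqrt{\tfrac{1-|z_3|^2}2+J}\;e^{i\chi/2},\qquad z_2=i\sqrt{\tfrac{1-|z_3|^2}2-J}\;e^{-i\chi/2},$$

with $z_3$ omitted in (e). Here $(J,\chi)$ is a canonical pair and $|z_3|^2$ is an action. Dots below denote terms of degree at least three.

In (e), with $L=2\operatorname{Im}(\bar z_1z_2)$,

$$K=\tfrac1{12}(7L^2-5)=\tfrac16-\tfrac73J^2-\tfrac7{12}\chi^2+\cdots .$$

So $K(z_*)>0$ and $\beta_1=7/3$.

In (c),

$$K=\sum_{j<k}\Big(\tfrac1{12}|z_jz_k|^2-\tfrac12(\operatorname{Re}z_j\bar z_k)^2\Big)=\tfrac1{48}-\tfrac1{12}J^2-\tfrac18\chi^2-\tfrac5{24}|z_3|^2+\cdots .$$

So $K(z_*)>0$, and $\beta_1=1/\sqrt{24}$ and $\beta_2=5/24$ are rationally independent. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 4

Let $A_\omega$ be the harmonic oscillator, and put $H=A_\omega+iB$, where $B$ now denotes a real cubic form. As in [2], we reduce to a $2\times2$ matrix.

### Dependence on parameters

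The operators $H^{-1}$ and their adjoints are strongly continuous in $(\omega,B)$, since they are locally bounded and $C_c^\infty$ is a common core. Locally, they map the unit ball into a fixed compact set. Hence they are norm continuous.

Suppose $(H-z)u=f$. Test this against $\langle x\rangle^{2k}\chi_0(x/R)^2\bar u$, take real parts, and let $R\to\infty$. Inductively in $k$ we get

$$\|\langle x\rangle^{k+1}u\|\le C_k\big(\|\langle x\rangle^ku\|+\|\langle x\rangle^kf\|\big).$$

So the resolvent is locally uniformly bounded on each space $\langle x\rangle^{-k}L^2$. Changing the parameters changes $H$ by a polynomial. By the resolvent identity, $(H-z)^{-1}f$ is therefore smooth in the parameters, with values in $\bigcap_k\langle x\rangle^{-k}L^2$, for every $f$ in that space.

Let $F_l$ be the set of $(\omega,W)$ for which $H_g$ has real spectrum for all $0<g\le1/l$. It is closed, by norm continuity. We must show that its interior is empty. Suppose it is not.

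Choose an interior point $(\omega^*,W^*)$ such that $\omega_2^*,\dots,\omega_n^*$ are rationally independent and $p\omega_1^*=q\omega_2^*$. Here $p,q\ge2$ are coprime integers of opposite parity. Such frequency vectors are dense.

### The two-level matrix

The Hermite states with quantum numbers $(p,0,0,\dots)$ and $(0,q,0,\dots)$ span an eigenspace of $A_{\omega^*}$. They have opposite parity.

The operator $H$ commutes with $\mathcal{PT}u(x)=\overline{u(-x)}$. It is symmetric for the bilinear form $(u,v)=\int uv$, which is real on $\mathcal{PT}$-invariant vectors.

For $(\omega,B)$ near $(\omega^*,0)$, apply the rank-two Riesz projection to the even state and to $i$ times the odd state. Gram–Schmidt then gives a smooth $\mathcal{PT}$-invariant basis $e_\pm$ with $(e_\pm,e_\pm)=\pm1$ and $(e_+,e_-)=0$. In this basis $H$ has a smooth real matrix

$$\begin{pmatrix}a&b\\-b&d\end{pmatrix}.$$

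Its eigenvalues are non-real exactly when $|a-d|<2|b|$.

At $B=0$ we have $a-d=\pm(p\omega_1-q\omega_2)$. Keep $\omega_j=\omega_j^*$ for $j\ge2$. The equation $a=d$ then defines a smooth function $\omega_1(B)$. Let $\beta(B)$ be the value of $b$ at $\omega_1=\omega_1(B)$.

Because $(\omega^*,W^*)$ is interior to $F_l$, we have $\beta(gW)=0$ for all $W$ near $W^*$ and all small $g>0$. These forms $gW$ fill an open set whose closure contains $0$. Hence

$$\text{all derivatives of }\beta\text{ vanish at }B=0. \tag{8}$$

### A non-zero coupling

Take $B=t(x_1^3+x_2^3)+s\,x_1^2x_2$ and $\omega_1=\omega_1(B)$. At $s=0$ the variables separate. The spectral subspace is spanned by

$$\Psi_1=\psi_p\otimes\tilde\psi_0\otimes\Phi,\qquad\Psi_2=\psi_0\otimes\tilde\psi_q\otimes\Phi .$$

Here $\psi_j,\tilde\psi_j$ are eigenfunctions of the two one-dimensional cubic oscillators, orthonormal for $(\cdot,\cdot)$. The function $\Phi$ is the ground state in the remaining variables.

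The one-dimensional eigenvalues involved are simple for small $t$, and hence real by symmetry. Together with $a=d$, this forces $b=0$. So the matrix is scalar at $s=0$, and its $s$-derivative is the matrix of the compression of

$$\partial_sH=ix_1^2x_2+\omega_1(\partial_s\omega_1)x_1^2 .$$

Since $(\Psi_1,\Psi_2)=(x_1^2\Psi_1,\Psi_2)=0$, it follows that

$$|(x^2\psi_p,\psi_0)|\;|(x\tilde\psi_0,\tilde\psi_q)|\le C\,|\partial_s\beta|_{s=0}. \tag{9}$$

We compute the left side with a recursion familiar from threshold amplitudes [22]. Consider $\mathsf h=\frac12(-\partial_x^2+\omega^2x^2)+itx^3$, with eigenpairs $(E_j,\psi_j)$, and work with formal Taylor series in $t$. The Taylor coefficients of $\psi_j$ are finite sums of Hermite functions, and the $\psi_j$ form a formal orthonormal basis.

Put $X_{jk}=(x\psi_j,\psi_k)$. The identity $[\mathsf h,[\mathsf h,x]]=\omega^2x+3itx^2$ gives

$$\big((E_k-E_j)^2-\omega^2\big)X_{jk}=3it\,(x^2\psi_j,\psi_k)=3it\sum_mX_{jm}X_{mk}. \tag{10}$$

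The factor on the left is invertible when $|j-k|\ge2$. By induction on $N$, (10) shows that $X_{jk}$ vanishes to order at least $\min(N,|j-k|-1)$. Hence, for $j<k$,

$$X_{jk}=\gamma_{jk}(it)^{k-j-1}+O(t^{k-j}).$$

Comparing leading terms gives

$$\gamma_{j,j+1}=\sqrt{\frac{j+1}{2\omega}},\qquad\omega^2\big((k-j)^2-1\big)\gamma_{jk}=3\sum_{j<m<k}\gamma_{jm}\gamma_{mk}\quad(k-j\ge2).$$

So all $\gamma_{jk}$ are positive. Consequently $|(x\tilde\psi_0,\tilde\psi_q)|\asymp|t|^{q-1}$ and, by (10), $|(x^2\psi_p,\psi_0)|\asymp|t|^{p-2}$. These estimates are locally uniform in the frequency.

Now (9) gives $|\partial_s\beta|_{s=0}\ge c|t|^{p+q-3}$, which contradicts (8). Each $F_l$ is therefore nowhere dense, and $\bigcup_lF_l$ is meagre. ∎
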